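\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}{g_{\rm loc}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hfill\rule{6pt}{6pt}\par\medskip}

\begin{document}
\title{EXISTENCE OF SELF-AFFINE TILES AND HAAR BASES IN $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which expanding integer matrices $M$ admit a Haar basis or, equivalently, a self-affine tile that tiles $\R^n$ by $\Z^n$. This happens exactly when $\Z^n$ can be generated by $|\det M|-1$ vectors as a module over $\Z[M]$. More generally, there is a Haar basis built from $r$ tiles exactly when $r(|\det M|-1)$ generators suffice. Apart from one classical case, the condition can be read off from the eigenspaces of $M$ modulo primes. For every value of $|\det M|$ there are matrices that need arbitrarily many tiles. The same method shows that an integral self-affine tile with a prime number of pieces always comes from a complete residue system.
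\end{abstract}

\section{Introduction}

This article is about the existence of self-affine tiles with a prescribed expansion.

\begin{defn}
A dilation is an $n\times n$ integer matrix $M$ whose eigenvalues have modulus greater than one. We write $m=|\det M|$.
\end{defn}
We regard $\Z^n$ as a module over $\Z[x]$, with $x$ acting as $M$. The words `generate' and `submodule' refer to this structure. For a finite nonempty set $R\subset\Z^n$ of digits, $\Lambda(M,R)$ is the unique nonempty compact set satisfying
\[
M\Lambda=\bigcup_{d\in R}(\Lambda+d)\quad.
\]
The pair $(M,R)$ is called standard if $R$ is a complete residue system for $\Z^n/M\Z^n$. A standard pair is primitive if the differences of its digits generate $\Z^n$.

For a standard pair, $\Lambda(M,R)$ tiles $\R^n$ by some lattice \cite{LW4}. That lattice need not be $\Z^n$, even if the pair is primitive. The tiles by $\Z^n$ are the ones that produce wavelets, and they are the setting of Veerman's estimates for the Hausdorff dimension of the boundary \cite{Ve}. They are the case $r=1$ of the following notion, in which sets of measure zero are ignored.

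\begin{defn}
A Haar system with $r$ tiles for $M$ consists of bounded measurable sets $\Lambda_1,\dots,\Lambda_r$ of positive measure such that the translates $\Lambda_i+z$, $z\in\Z^n$, partition $\R^n$, and each $M\Lambda_i$ is a union of such translates.
\end{defn}
In a Haar system the tiles are cut into $rm$ pieces altogether. So there are $r(m-1)$ orthonormal functions of mean zero, each supported on one tile and constant on its pieces. Their normalized dilates and translates form an orthonormal basis of $L^2(\R^n)$, called a Haar basis. This correspondence is due to Gr\"ochenig and Madych \cite{GM} for one tile. It was extended to several tiles in \cite{FW} and \cite{GHR}.

The problem of deciding which dilations have a Haar basis goes back to \cite{GM}. It was studied by Gr\"ochenig and Haas \cite{GH} and by Lagarias and Wang \cite{LW1,LW2,LW4}. We will use the following result from \cite{LW2}.

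\begin{theo}[Lagarias and Wang]\label{thm=LW}
If $n\le3$ or $m\ge n+1$, then $M$ belongs to a primitive standard pair. If $m=2$, then $\Lambda(M,R)$ tiles by $\Z^n$ for every primitive standard pair $(M,R)$.
\end{theo}
On the other hand, Potiopa found a dilation with $n=4$ and $m=2$ that has no Haar system with one tile (see the addendum to \cite{LW2}).

We solve the existence problem for all $M$ and all $r$. Two invariants enter the answer. Let $g(M)$ be the least number of vectors that generate $\Z^n$. Let
\[
\gl(M)=\max_{p,\lambda}\ \dim\ker(M-\lambda)\quad,
\]
where $p$ runs through the primes, $\lambda$ runs through the algebraic closure of $\mathbb F_p$, and the kernel is taken over that field. Equivalently, $\gl(M)$ is the largest dimension of $\Z^n/\mm\Z^n$ over $\Z[x]/\mm$, as $\mm$ runs through the maximal ideals of $\Z[x]$. Thus $\gl(M)\le g(M)\le n$.

\begin{theo}\label{thm=main}
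Let $M$ be a dilation and $r\ge1$.\\
1) $M$ has a Haar system with $r$ tiles if and only if
\[
g(M)\le r(m-1)\quad.
\]
2) Unless $m=2$ and $r=1$, this is equivalent to $\gl(M)\le r(m-1)$.
\end{theo}

\noindent{\bf Remark:} In other words, a Haar basis exists as soon as it is allowed as many wavelets as the lattice needs generators. The least number of tiles is $\lceil g(M)/(m-1)\rceil$. For $m\ge3$, a single tile fails to exist exactly when $M$ has an eigenspace of dimension at least $m$ modulo some prime. The ideal class obstructions studied in \cite{LW2} are therefore confined to $m=2$, $r=1$.

\begin{cory}\label{thm=cor}
1) For every $m\ge2$ and $r\ge1$ there is a dilation with $|\det M|=m$ that has no Haar system with $r$ or fewer tiles.\\
2) Let $f$ be the characteristic polynomial of a dilation, and suppose that $k=r(|f(0)|-1)\ge2$. Then all integer matrices with characteristic polynomial $f$ have Haar systems with $r$ tiles if and only if $f\notin\mm^{k+1}$ for every maximal ideal $\mm$ of $\Z[x]$.
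\end{cory}

The case $m=2$, $r=1$ of theorem \ref{thm=main} is due to Lagarias and Wang, and the necessity of primitivity for one tile is classical \cite{GH,LW2}. In the range $3\le m\le n$ we know of no earlier general criterion, and of no earlier dilation without a Haar basis. For one tile, section 4 below could be replaced by an application of the structure theorem in \cite{LW4}. For several tiles we know of no such theorem, and there is a new difficulty: finitely many translates of the tiles may have linearly dependent indicator functions. Our construction uses a very large digit, and we make no claim about the topology of the resulting tiles.

The method also settles a question about digit sets that are not assumed to be standard.

\begin{theo}\label{thm=prime}
Let $M$ be a dilation with $|\det M|=p$ prime. Suppose that $R\subset\Z^n$ has $p$ elements and that $\Lambda(M,R)$ has positive measure. Then $R=d_0+M^lR_0$, where $d_0\in\Z^n$, $l\ge0$, and $R_0$ is a complete residue system.
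\end{theo}

Kenyon \cite{Ke} proved this for $n=1$. Lagarias and Wang \cite{LW3} treated the case $p\Z^n\not\subset M^2\Z^n$ (see also \cite{Li}), and He and Lau \cite{HL} treated digit sets that span $\R^n$. As far as we know, the general case has been open.

The article is arranged as follows. In section 2 we build candidate tiles from a set of generators. In section 3 we study the linear relations among their translates by means of a transition matrix. Section 4 shows that there are no such relations if one digit is well chosen, which bounds the number of tiles from above. The matching lower bound is in section 5. Theorem \ref{thm=prime} is proved in section 6. Section 7 contains examples and the proof of the corollary.

We end with a reduction.

\begin{lem}\label{thm=split}
If $M$ has a Haar system with $r$ tiles, it has one with $r+1$ tiles.
\end{lem}

\Proof Let $\Lambda_i$ be a tile of largest measure. Then $M\Lambda_i$ consists of at least two translates of tiles. Divide these into two nonempty groups, and split $\Lambda_i$ accordingly. \QED

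By this lemma and theorem \ref{thm=LW}, if $m=2$ and $n\le2$, then $g(M)=1$ and Haar systems exist for all $r$. So theorem \ref{thm=main} holds in that case. In section 4 we may therefore assume that $n\ge3$ when $m=2$.

\section{Construction of the Tiles}

Here we describe the tiles by labelled graphs and choose their digits. Lebesgue measure is denoted by $\mu$.

\begin{defn}
A digit graph is a directed graph on the vertices $1,\dots,r$, with loops and multiple edges allowed, in which every edge $\alpha$ carries a digit $d(\alpha)\in\Z^n$. We require:\\
1) for each $j$, the digits of the edges ending at $j$ form a complete residue system for $\Z^n/M\Z^n$;\\
2) for all large $l$ and all $i,j$ there is a path of length $l$ from $i$ to $j$.
\end{defn}
The initial vertex of $\alpha$ is written $i(\alpha)$. For a path $\pi=(\alpha_1,\dots,\alpha_l)$ put
\[
X(\pi)=M^{l-1}d(\alpha_1)+\dots+Md(\alpha_{l-1})+d(\alpha_l)\quad.
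\]
Reading a path backwards, we see that the values $X(\pi)$ of the $m^l$ paths of length $l$ that end at a given vertex form a complete residue system for $\Z^n/M^l\Z^n$.

Let $\Lambda_i$ be the set of sums $\sum_{l\ge1}M^{-l}d(\alpha_l)$ over the infinite paths that start at $i$. It is compact, and
\begin{equation}\label{eq=subdiv}
M^l\Lambda_i=\bigcup_j\ \bigcup_{\pi}\,(\Lambda_j+X(\pi))\quad,
\end{equation}
where $\pi$ runs through the paths of length $l$ from $i$ to $j$. The sets $M^{-l}(\Lambda_j+X(\pi))$ are the pieces of $\Lambda_i$ of level $l$.

\begin{lem}\label{thm=measure}
The sets $\Lambda_i+z$ cover $\R^n$. The sets on the right of (\ref{eq=subdiv}) are disjoint up to measure zero. Every neighborhood of a point of $\Lambda_i$ meets $\Lambda_i$ in positive measure.
\end{lem}

\Proof The closed set $\bigcup_i(\Lambda_i+\Z^n)$ contains $M^{-l}(\Lambda_1+\Z^n)$ for every $l$, so it is $\R^n$. Hence some $\Lambda_i$ has positive measure, and by (\ref{eq=subdiv}) they all do. Small pieces give the last statement. By (\ref{eq=subdiv}), $m^l\mu(\Lambda_i)\le\sum_j\sum_\pi\mu(\Lambda_j)$. Summing over $i$ gives an equality, since $m^l$ paths end at each vertex. So each of these inequalities is an equality. \QED

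Thus the $\Lambda_i$ form a Haar system as soon as their translates do not overlap. We will achieve this with graphs of a special shape, which we call {\it combs}. In a comb there is one edge from $j+1$ to $j$, with digit $0$, for each $j<r$. All other edges start at the vertex $1$. The digits of the edges from $1$ to $j$ form a set $R_j$. So $R_r$ is a complete residue system, while for $j<r$ the set $R_j$ represents the nonzero classes. Condition 2) holds because there is a loop at $1$. The tiles satisfy
\[
\Lambda_j=M^{1-j}\Lambda_1\quad,\qquad M\Lambda_1=\bigcup_{j=1}^r(\Lambda_j+R_j)\quad.
\]

Each $d\in R_j$ determines a {\it basic cycle} $1\to j\to j-1\to\dots\to1$. It has length $j$ and value $M^{j-1}d$. We single out one digit $b\in R_1$, and compare each of the other basic cycles with the loop $b$ traversed $j$ times:
\begin{equation}\label{eq=y}
y_{j,d}=M^{j-1}d-(I+M+\dots+M^{j-1})b\quad,\qquad d\in R_j,\quad(j,d)\ne(1,b)\quad.
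\end{equation}
There are $r(m-1)$ of these vectors. The comb is {\it primitive} if they generate $\Z^n$. We also put
\[
R'=R_r\quad\mbox{if }r\ge2\quad,\qquad R'=R_1\setminus\{b\}\quad\mbox{if }r=1\quad.
\]

Let $s$ be the least number of generators of $\Q^n$ over $\Q[x]$. It is the number of invariant factors of $M$. Each of these has an integer constant term of modulus at least $2$, so
\begin{equation}\label{eq=s}
2^s\le m\quad.
\end{equation}
The next lemma is Forster's argument \cite{Fo}, with congruence conditions added.

\begin{lem}\label{thm=forster}
Let $k>s$ and $k\ge\gl(M)$. Suppose that $c_1,\dots,c_k$ generate the group $\Z^n/M\Z^n$. Then there are $y_i\in c_i+M^r\Z^n$ that generate $\Z^n$, and such that $y_1,\dots,y_s$ generate a submodule of finite index.
\end{lem}

\Proof Let $P_l$ be the quotient of $\Z^n$ by the submodule generated by $y_1,\dots,y_l$. We choose the $y_l$ successively, so that
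\begin{itemize}
\item $V_l=P_l\otimes\Q$ can be generated by $\max(s-l,0)$ elements over $\Q[x]$;
\item $\dim P_l/\mm P_l\le k-l$ for every maximal ideal $\mm$ that does not contain $x$.
\end{itemize}
This holds for $l=0$. Suppose it holds for some $l<k$. By the first property, $P_l$ has a submodule of finite index with $k-l-1$ generators. So equality holds in the second property for only finitely many $\mm$.

These ideals and $(x^r)$ are pairwise comaximal. By the Chinese remainder theorem, $c_{l+1}+M^r\Z^n$ contains a coset of a lattice of finite index whose elements are nonzero in each of the corresponding spaces $P_l/\mm P_l$. Such a coset is not contained in finitely many proper subspaces. So we can choose $y_{l+1}$ in it with image outside $\varphi V_l$ for every irreducible $\varphi\in\Q[x]$ such that $\varphi V_l\ne V_l$. The number of generators of $V_l$ is the largest dimension of $V_l/\varphi V_l$ over $\Q[x]/(\varphi)$. Hence both properties hold for $l+1$.

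Now $P_s$ is finite. Also $P_k=\mm P_k$ for every maximal ideal $\mm$; for $x\in\mm$ this follows from the hypothesis on the $c_i$. Therefore $P_k=0$. \QED

\begin{prop}\label{thm=comb}
Suppose that $k=r(m-1)$ satisfies $k\ge2$ and $k\ge\gl(M)$. Then there are a comb and a lattice $\Gamma$ of finite index in $\Z^n$ such that replacing $b$ by any element of $b+\Gamma$ gives a primitive comb. In particular $g(M)\le k$.
\end{prop}

\Proof Start with any comb. The vectors (\ref{eq=y}) generate $\Z^n/M\Z^n$, because they include $d-b$ for the other $d\in R_1$ and, if $r\ge2$, a vector congruent to $-b$. Keep $b$ fixed and move the other digits within their residue classes. In this way the $y_{j,d}$ can be moved independently by arbitrary elements of $M^r\Z^n$.

Fix $d_0\in R'$. For the other $d\in R'$, replace $y_{r,d}$ by
\[
y_{r,d}-y_{r,d_0}=M^{r-1}(d-d_0)\quad,
\]
and list these vectors first. There are $m-1$ of them if $r\ge2$. There are $m-2$ of them if $r=1$, and then $m\ge3$. In both cases their number is less than $k$, and by (\ref{eq=s}) it is at least $s$. So lemma \ref{thm=forster} applies. It gives a primitive comb for which the differences of $R'$ generate a submodule $\Gamma'$ of finite index.

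Put $\Gamma=M^r\Gamma'$. Adding an element of $\Gamma$ to $b$ changes neither its residue class nor the vectors $M^{r-1}(d-d_0)$. It changes each $y_{j,d}$ by an element of the submodule that these vectors generate. So the comb remains primitive. \QED

\section{The Transition Matrix}

In this section the digit graph is arbitrary. We show that overlaps force linear relations among the translates of the tiles, and we describe where the frequencies of these relations lie. For one tile this approach is that of \cite{GH} and \cite{LW4}.

Write $e(t)=\exp(2\pi it)$, and let $B=M^T$ act on $\T^n=\R^n/\Z^n$. For $\xi\in\T^n$ and $v\in\C^r$ put
\[
F_{\xi,v}=\sum_{i,z}v_i\,e(z\cdot\xi)\,\one_{\Lambda_i+z}\quad.
\]
Define
\[
N(\xi)=\{v\mid F_{\xi,v}=0\mbox{ a.e.}\}\quad,\qquad Z=\{\xi\mid N(\xi)\ne0\}\quad.
\]
The modulus of $F_{\xi,v}$ is $\Z^n$-periodic, and $\int_{[0,1]^n}|F_{\xi,v}|^2=v^*\Phi(\xi)v$ for a positive semidefinite matrix $\Phi$ of trigonometric polynomials. So $Z$ is the zero set of $\det\Phi$. Let $c_{i,z}$ be a finitely supported sequence, and let $\hat c_i(\xi)=\sum_zc_{i,z}e(-z\cdot\xi)$. Parseval's formula gives
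\begin{equation}\label{eq=parseval}
\Big\|\sum_{i,z}c_{i,z}\one_{\Lambda_i+z}\Big\|_2^2=\int_{\T^n}\hat c(\xi)^*\,\Phi(\xi)\,\hat c(\xi)\,d\xi\quad.
\end{equation}

\begin{lem}\label{thm=empty}
1) If $Z=\emptyset$, then the $\Lambda_i$ form a Haar system.\\
2) If $Z=\T^n$, then finitely many of the functions $\one_{\Lambda_i+z}$ are linearly dependent.
\end{lem}

\Proof If $Z$ is empty, then (\ref{eq=parseval}) is at least $\kappa\sum|c_{i,z}|^2$ for some $\kappa>0$. Let $K=(\Lambda_i+z)\cap(\Lambda_{i'}+z')$ with $(i,z)\ne(i',z')$. Let $f_l$ be the sum of the indicator functions of the level $l$ pieces of $\Lambda_i+z$ that meet $K$. Define $f_l'$ in the same way for $\Lambda_{i'}+z'$. Since $K$ is compact, lemma \ref{thm=measure} shows that both tend to $\one_K$ in $L^2$.

A piece of $\Lambda_i+z$ has the form $M^{-l}(\Lambda_j+y)$ with $y=M^lz+X(\pi)$. The label $(j,y)$ determines $\pi$ and $z$. So $f_l$ and $f_l'$ involve different labels. Moreover $f_l$ involves at least $m^l\mu(K)/\max_j\mu(\Lambda_j)$ of them. After rescaling by $M^l$ we obtain
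\[
\|f_l-f_l'\|_2^2\ge\kappa\,\mu(K)/\max_j\mu(\Lambda_j)\quad.
\]
Hence $\mu(K)=0$, and the first statement follows from lemma \ref{thm=measure}.

If $\det\Phi$ vanishes identically, then $\Phi\hat c=0$ for some nonzero vector $\hat c$ of trigonometric polynomials. Now use (\ref{eq=parseval}). \QED

The transition matrix at $\eta\in\T^n$ is the $r\times r$ matrix
\[
T(\eta)_{ji}=\frac1m\sum_{\alpha:\,i\to j}e(-d(\alpha)\cdot\eta)\quad.
\]
The sum of $e(y\cdot\eta)$ over the $m$ solutions of $B\eta=\xi$ vanishes unless $y\in M\Z^n$. So for every edge $\alpha$ ending at $j$, every $z\in\Z^n$ and every $v$,
\begin{equation}\label{eq=inversion}
v_{i(\alpha)}\,e(z\cdot\xi)=\sum_{B\eta=\xi}(T(\eta)v)_j\ e\big((d(\alpha)+Mz)\cdot\eta\big)\quad.
\end{equation}
In particular, if $v\ne0$, then the vectors $T(\eta)v$ with $B\eta=\xi$ are not all zero.

\begin{lem}\label{thm=transition}
We have $T(\eta)N(B\eta)\subset N(\eta)$. Consequently $Z\subset BZ$.
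\end{lem}

\Proof Let $v\in N(\xi)$. By (\ref{eq=subdiv}) and (\ref{eq=inversion}),
\[
0=F_{\xi,v}\circ M^{-1}=\sum_{B\eta=\xi}F_{\eta,T(\eta)v}\quad.
\]
Under translation by $\Z^n$, the terms on the right transform by different characters. So each of them vanishes. \QED

The next proposition is a variant of a theorem of Cerveau, Conze and Raugi \cite{CCR} that was used in \cite{LW4}. We give a direct proof of the version we need. We identify $\T^n$ with the maximal compact subgroup of $(\C^*)^n$, and a subtorus is a closed connected subgroup. A statement about the points of a coset of a subtorus holds {\it generically} if it holds outside a proper Zariski closed subset of that coset.

\begin{prop}\label{thm=cosets}
Let $E\subset\T^n$ be nonempty, with $E\subset BE$. Then there is a periodic sequence $(Z_t)_{t\in\Z}$ of cosets of subtori $S_t$ such that:\\
1) $BZ_{t+1}=Z_t$, and $E\cap Z_t$ is Zariski dense in $Z_t$;\\
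2) for generic $\xi\in Z_t$, every $\eta\in E$ with $B\eta=\xi$ lies in $Z_{t+1}$.
\end{prop}

\Proof The map $B$ extends to a finite endomorphism of $(\C^*)^n$. The Zariski closure $\overline E$ satisfies $\overline E\subset B\overline E$. So each irreducible component of $\overline E$ of maximal dimension is the image of another such component. It follows that $B$ permutes these components. Choose a cycle $(Y_t)$ of them, with $BY_{t+1}=Y_t$. The image of any component of $\overline E$ other than $Y_{t+1}$ meets $Y_t$ in a proper subvariety. Hence it is enough to prove that $Y_t$ is a coset of an algebraic subtorus, and to put $Z_t=Y_t\cap\T^n$.

Let $C$ be a power of $B$ with $CY_t=Y_t$. The identity component of the stabilizer of $Y_t$ is an algebraic subtorus preserved by $C$. Divide by it. We obtain an irreducible variety $Y$ in an algebraic torus, with a finite stabilizer of order $\kappa$. The induced map, again called $C$, preserves $Y$ and is expanding on the compact torus. We must show that $q=\dim Y$ is zero.

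The points of $Y$ in the compact torus form a compact real algebraic set $Y_c$, which is Zariski dense in $Y$. So $Y_c$ has real dimension $q$, and $0<{\cal H}^q(Y_c)<\infty$. Fix $l$. Remove from $Y_c$ its intersections with the translates $\gamma Y$, where $\gamma\in\ker C^l$ does not stabilize $Y$. These have dimension less than $q$. On what remains, $C^l$ is at most $\kappa$ to one. The area formula gives
\[
\|C^{-l}\|^{-q}\,{\cal H}^q(Y_c)\le\kappa\,{\cal H}^q(Y_c)\quad.
\]
Letting $l\to\infty$, we find $q=0$. \QED

To such a sequence we attach the following objects:
\begin{itemize}
\item the lattice $L_t=\{z\in\Z^n\mid e(z\cdot\xi)\mbox{ is constant on }Z_t\}$, which is the annihilator of $S_t$;
\item its rational span $W_t$, so that $L_t=W_t\cap\Z^n$;
\item the image $G_t$ of $L_t$ in $\Z^n/M\Z^n$.
\end{itemize}
We have $W_{t+1}=MW_t$, and therefore $G_{t+1}\cong L_{t+1}/ML_t$. If $(W_t)$ has period $p$, then
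\begin{equation}\label{eq=index}
\prod_{t=1}^p|G_t|=[L_0:M^pL_0]=\big|\det(M^p|_{W_0})\big|\quad.
\end{equation}
This formula holds for any periodic sequence of rational subspaces with $W_{t+1}=MW_t$. It shows that some $G_t$ is nonzero unless $W_0=0$.

\begin{lem}\label{thm=classes}
Suppose that $Z\ne\emptyset$, and apply proposition \ref{thm=cosets} to $E=Z$. Let $\alpha,\alpha'$ be edges with the same endpoint such that $d(\alpha)-d(\alpha')\in L_{t+1}+M\Z^n$. Then for generic $\xi\in Z_t$, all $v\in N(\xi)$, and all $\eta\in Z_{t+1}$ with $B\eta=\xi$,
\[
v_{i(\alpha)}\,e(-d(\alpha)\cdot\eta)=v_{i(\alpha')}\,e(-d(\alpha')\cdot\eta)\quad.
\]
\end{lem}

\Proof By lemma \ref{thm=transition}, only the preimages $\eta+\gamma$ with $\gamma\in S_{t+1}\cap\ker B$ contribute to (\ref{eq=inversion}). So the left side equals $\sum_\gamma(T(\eta+\gamma)v)_j\,e(d(\alpha)\cdot\gamma)$. For these $\gamma$ we have $e(d(\alpha)\cdot\gamma)=e(d(\alpha')\cdot\gamma)$. \QED

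\section{The Upper Bound for the Number of Tiles}

We now return to combs and show that $Z$ is empty if $b$ is chosen well. If $Z$ is not empty, let $(Z_t)$ be given by proposition \ref{thm=cosets}. Since $Z$ is algebraic, $Z_t\subset Z$. There are three possibilities: the $Z_t$ are points, they have intermediate dimension, or $Z=\T^n$. We exclude them one at a time.

\begin{lem}\label{thm=points}
For a primitive comb, the $Z_t$ are not points.
\end{lem}

\Proof Suppose that $Z_t=\{\xi_t\}$. Take $0\ne v^{0}\in N(\xi_0)$, and put $v^{l+1}=T(\xi_{l+1})v^{l}$. The sum in (\ref{eq=inversion}) has only one nonzero term. Iterating, we get
\begin{equation}\label{eq=path}
v^0_i=v^l_j\ e(X(\pi)\cdot\xi_l)
\end{equation}
for every path $\pi$ of length $l$ from $i$ to $j$. Taking $l$ large, we see that all coordinates of $v^0$ have the same nonzero modulus.

Now compare the basic cycle of $d\in R_j$ with the loop $b$ traversed $j$ times. This gives $e(y_{j,d}\cdot\xi_j)=1$. We could have started at any index, so $e(y_{j,d}\cdot\xi_t)=1$ for all $t$. Since $B\xi_t=\xi_{t-1}$, each $\xi_t$ annihilates the submodule generated by the $y_{j,d}$. So $\xi_t=0$. Then (\ref{eq=path}) shows that all coordinates of $v^0$ are equal. Such a vector is not in $N(0)$. \QED

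In the intermediate case the main point is that the possible subspaces $W_t$ are known before $b$ is chosen. Choose $p\ge1$ such that the algebra $\Q[M^p]$ has the least possible dimension. Then $\Q[M^{pl}]=\Q[M^p]$ for all $l\ge1$. So a subspace of $\Q^n$ that is preserved by some power of $M$ is preserved by $M^p$. Let $\cal W$ be the collection of all proper subspaces of $\Q^n$, including $0$, that are sums of spaces of the form
\[
\Q[M^p]\,M^i(d-d')\quad,\qquad0\le i<p,\quad d,d'\in R'\quad.
\]
This collection is finite and does not depend on $b$.

\begin{lem}\label{thm=intermediate}
Let $r(m-1)\ge2$, and suppose that $0<\dim Z_t<n$. Then there is a $W\in\cal W$ with the following property.\\
1) If $r=1$, then $b-d\in W$ for some $d\in R'$.\\
2) If $r\ge2$, then $Mb+d-Md'\in W$ for some $d\in R_{r-1}$ and $d'\in R_r$.
\end{lem}

\Proof Consider any $t$ with $G_{t+1}\ne0$. By (\ref{eq=index}) there is at least one. Let $\xi\in Z_t$ be generic, $0\ne v\in N(\xi)$, and $\eta\in Z_{t+1}$ with $B\eta=\xi$. For $j<r$, choose $d_j\in R_j$ whose class lies in $G_{t+1}$. Apply lemma \ref{thm=classes} to this edge and the edge from $j+1$ to $j$. We obtain
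\begin{equation}\label{eq=ratio}
v_1=e(d_j\cdot\eta)\,v_{j+1}\quad.
\end{equation}
So all coordinates of $v$ have the same modulus, and $v_1\ne0$. Next apply the lemma to two edges ending at $r$. Both start at $1$. If their digits $d,d'$ differ by an element of $L_{t+1}+M\Z^n$, then $e((d-d')\cdot\eta)=1$ for generic $\eta\in Z_{t+1}$. Hence
\begin{equation}\label{eq=fibres}
d,d'\in R_r\ \mbox{ and }\ d-d'\in L_{t+1}+M\Z^n\quad\Longrightarrow\quad d-d'\in L_{t+1}\quad.
\end{equation}
This is trivially true when $G_{t+1}=0$, so it holds for all $t$.

We claim that $W_t\in\cal W$ for all $t$. The sequence $(W_t)$ has period $p$. Let $W_t'$ be spanned by the vectors $M^i(d-d')$ with $i\ge0$, $d,d'\in R'$ and $d-d'\in L_{t-i}$. Then $W'_t\subset W_t$ and $W_t'\in\cal W$. Also $MW'_t\subset W'_{t+1}$, and by periodicity equality holds.

Every class modulo $M\Z^n$ contains a difference of two elements of $R'$. Indeed, either $R'$ is a complete residue system, or it misses only one class and $m\ge3$. By (\ref{eq=fibres}), the image of $W_t'\cap\Z^n$ in $\Z^n/M\Z^n$ is therefore all of $G_t$. Now (\ref{eq=index}) shows that the determinants of $M^p$ on $W'_t$ and on $W_t$ have the same modulus. As $M$ is expanding, $W_t'=W_t$. This proves the claim.

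Fix $t$ with $G_{t+1}\ne0$, and let $W=W_{t+1}$. If $r=1$, choose $d\in R'$ such that the class of $b-d$ lies in $G_{t+1}$. Then $b-d\in W$ by (\ref{eq=fibres}).

Let $r\ge2$. Write $d=d_{r-1}=y+Mz$ with $y\in L_{t+1}$ and $z\in\Z^n$. Let $c$ be the constant value of $e(y\cdot\eta)$ on $Z_{t+1}$. By (\ref{eq=ratio}),
\begin{equation}\label{eq=monomial}
v_1=c\,e(z\cdot\xi)\,v_r\qquad\mbox{and}\qquad|v_1|=\dots=|v_r|
\end{equation}
for generic $\xi\in Z_t$ and all $v\in N(\xi)$.

Now take a generic $\zeta\in Z_{t-1}$ and $0\ne u\in N(\zeta)$. For every $\xi$ with $B\xi=\zeta$, the vector $v=T(\xi)u$ satisfies (\ref{eq=monomial}), since either $\xi$ is a generic point of $Z_t$ or $v=0$. The coordinate $(T(\xi)u)_r$ is a multiple of $u_1$, and the vectors $T(\xi)u$ are not all zero. So $u_1\ne0$.

Write $b+z=d'+Mz'$ with $d'\in R_r$ and $z'\in\Z^n$. We use (\ref{eq=inversion}) twice, first for the loop $b$ and then for the edge from $1$ to $r$ with digit $d'$:
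\[
u_1=\sum_{B\xi=\zeta}(T(\xi)u)_1\,e(b\cdot\xi)
=c\sum_{B\xi=\zeta}(T(\xi)u)_r\,e\big((b+z)\cdot\xi\big)
=c\,u_1\,e(z'\cdot\zeta)\quad.
\]
So $e(z'\cdot\zeta)$ is constant on $Z_{t-1}$, that is, $z'\in L_{t-1}$. Therefore
\[
Mb+d-Md'=M^2z'+y\in L_{t+1}\quad.
\]
\QED

To exclude finite linear relations we look at extreme points of the tiles.

\begin{lem}\label{thm=extreme}
Assume that $n\ge3$ if $m=2$. Fix a comb and $0\ne w\in M\Z^n$, and replace $b$ by $b+Nw$. Then $Z\ne\T^n$ for all sufficiently large integers $N$.
\end{lem}

\Proof For almost every $u\in\R^n$, the function $x\mapsto u\cdot x$ has a unique maximum point $x_i$ on each $\Lambda_i$, because support functions are differentiable almost everywhere. We first show that for large $N$ there is such a $u$ for which $x_1,\dots,x_r$ are distinct modulo $\Z^n$. We may assume $r\ge2$.

Put $a_l(u)=u\cdot M^{-l}w$. There is a bounded open set $U\ne\emptyset$ on which $a_r>1$ and, if $m=2$, also $a_{r-1}>0$ and $a_{r+1}>0$. Indeed, if $m=2$, then the characteristic polynomial of $M$ is irreducible of degree at least $3$, so that $w,Mw,M^2w$ are linearly independent. Choose $u\in U$ with unique maximum points.

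Consider an infinite path from $i$ whose sum is $x_i$. We claim that its $r$-th edge is the distinguished loop, provided $N$ is large. The path reaches the vertex $1$ after $i-1<r$ steps. So its $r$-th edge belongs to a basic cycle, which occupies the steps $l_1,\dots,l_2$, say. If this cycle is not the distinguished loop, replace it by
\begin{itemize}
\item a basic cycle of length $r-l_1$,
\item followed by the distinguished loop,
\item followed by a basic cycle of length $l_2-r$.
\end{itemize}
Cycles of length zero are omitted. If the first or last cycle has length one, we use a loop other than the distinguished one when $m\ge3$, and the distinguished loop when $m=2$. The replacement increases $u\cdot x$ by at least $N-C$, where $C$ depends neither on $N$ nor on $u\in U$. For $N>C$ this contradicts maximality, and the claim follows.

So all the maximizing paths are at the vertex $1$ after $r$ steps. From there on each of them maximizes $u\cdot M^{-r}x$ over $\Lambda_1$. By uniqueness of the $x_i$, we may give them a common continuation. Hence
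\[
x_i-x_{i'}=M^{-r}\big(X(\pi_i)-X(\pi_{i'})\big)\quad,
\]
where $\pi_i$ is a path of length $r$ from $i$ to $1$. Different paths that end at $1$ have different values modulo $M^r\Z^n$. So the $x_i$ are distinct modulo $\Z^n$.

Suppose now that $Z=\T^n$. By lemma \ref{thm=empty} there is a nontrivial finite relation $\sum c_{i,z}\one_{\Lambda_i+z}=0$. Among the pairs with $c_{i,z}\ne0$, choose one for which $u\cdot(x_i+z)$ is largest. If a translate $\Lambda_{i'}+z'$ occurring in the relation contains $x_i+z$, then that point is its maximum point $x_{i'}+z'$. This forces $(i',z')=(i,z)$. So a small neighborhood of $x_i+z$ meets only one of the translates in the relation. By lemma \ref{thm=measure} it meets that translate in positive measure, which is a contradiction. \QED

\begin{theo}\label{thm=upper}
If $r(m-1)\ge2$ and $r(m-1)\ge\gl(M)$, then $M$ has a Haar system with $r$ tiles.
\end{theo}

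\Proof Take the comb and the lattice $\Gamma\subset M\Z^n$ of proposition \ref{thm=comb}. The matrices $M$ and $M+I$ are invertible. So we can choose $w\in\Gamma$ such that none of $w$, $Mw$, $(M+I)w$ lies in a member of $\cal W$. Replace $b$ by $b+Nw$. The comb remains primitive.

Each of the finitely many vectors listed in lemma \ref{thm=intermediate} changes by $Nw$, $NMw$ or $N(M+I)w$. (The last possibility occurs when $r=2$ and $d=b$.) So for large $N$ none of them lies in a member of $\cal W$. By lemmas \ref{thm=points}, \ref{thm=intermediate} and \ref{thm=extreme}, the set $Z$ is then empty. Now apply lemma \ref{thm=empty}. \QED

\section{The Lower Bound for the Number of Tiles}

In this section $\Lambda_1,\dots,\Lambda_r$ is an arbitrary Haar system for $M$. Draw an edge from $i$ to $j$ with digit $d$ whenever $\Lambda_j+d\subset M\Lambda_i$. Each translate $\Lambda_j+y$ lies in exactly one of the sets $M(\Lambda_i+z)$. So the digits of the edges ending at $j$ form a complete residue system, and there are $rm$ edges. The map induced by $M$ on $\R^n/\Z^n$ is mixing. So for all large $l$ the set $M^l\Lambda_i$ contains a translate of $\Lambda_j$. Thus we have a digit graph.

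\begin{lem}\label{thm=coboundary}
Let $L$ be a proper submodule of finite index in $\Z^n$. Then there are no $z_1,\dots,z_r,c\in\Z^n$ such that
\[
d(\alpha)\equiv z_j-Mz_i+c\pmod L
\]
for all $i,j$ and all edges $\alpha$ from $i$ to $j$.
\end{lem}

\Proof Suppose there are. Put $a=(I-M)^{-1}c$ and
\[
U=\bigcup_j(\Lambda_j+z_j+a+L)\quad.
\]
The congruences give $MU\subset U$. The set $U$ is $L$-periodic and occupies the proportion $1/[\Z^n:L]$ of $\R^n/L$. This contradicts the ergodicity of $M$ on that torus. \QED

\begin{theo}\label{thm=lower}
If $M$ has a Haar system with $r$ tiles, then $\gl(M)\le r(m-1)$. If $r=1$, then $g(M)\le m-1$.
\end{theo}

\Proof Let $\mm$ be a maximal ideal, let $F$ be the finite field $\Z[x]/\mm$, and let $\lambda\in F$ be the image of $x$. Consider the linear map
\[
F^{r+1}\to F^{rm}\quad,\qquad(z_1,\dots,z_r,c)\mapsto(z_j-\lambda z_i+c)_{\alpha:\,i\to j}\quad.
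\]
On its kernel, $z_j=\lambda z_i-c$ along every edge. All vertices can be reached from $1$ by paths of one common length. So all $z_j$ are equal, and they determine $c$. The kernel thus has dimension one, and the image has codimension $r(m-1)$.

The space of module homomorphisms $\psi:\Z^n\to F$ has the same dimension as $\Z^n/\mm\Z^n$. If this dimension exceeds $r(m-1)$, then there is a $\psi\ne0$ for which $(\psi(d(\alpha)))_\alpha$ lies in the image. Such a $\psi$ is onto, and $L=\ker\psi$ contradicts lemma \ref{thm=coboundary}. This proves the first statement.

Let $r=1$, and let $c$ be one of the digits. If the $m-1$ differences $d-c$ did not generate $\Z^n$, they would lie in a maximal submodule. This has finite index, and we again contradict the lemma. \QED

\noindent{\bf Proof of theorem \ref{thm=main}:} Suppose first that $r(m-1)\ge2$. By theorems \ref{thm=upper} and \ref{thm=lower}, a Haar system with $r$ tiles exists if and only if $\gl(M)\le r(m-1)$. By proposition \ref{thm=comb} and $\gl(M)\le g(M)$, this is equivalent to $g(M)\le r(m-1)$.

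If $m=2$ and $r=1$, necessity is in theorem \ref{thm=lower}. Conversely, if $d$ generates $\Z^n$, then $d\notin M\Z^n$. So $(M,\{0,d\})$ is a primitive standard pair, and theorem \ref{thm=LW} applies. \QED

\section{Prime Determinants}

In this section we derive theorem \ref{thm=prime} from proposition \ref{thm=cosets}. The first step, the vanishing of the Fourier transform on the integer lattice, is Kenyon's \cite{Ke}.

\medskip\noindent{\bf Proof of theorem \ref{thm=prime}:} If all digits are congruent modulo $M\Z^n$, write $R=d+MR_1$. Then $\Lambda(M,R_1)$ is an affine image of $\Lambda(M,R)$, and we pass to $R_1$. This can be done only finitely often, since $\bigcap_lM^l\Z^n=0$. So we may assume that $R$ meets at least two residue classes. We suppose that it misses a class, and derive a contradiction.

Let $\phi$ be the Fourier transform of the indicator function of $\Lambda=\Lambda(M,R)$, and put
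\[
h(\xi)=\frac1p\sum_{d\in R}e(-d\cdot\xi)\quad.
\]
Comparing measures shows that the sets $\Lambda+d$, $d\in R$, do not overlap. So $\phi(B\xi)=h(\xi)\phi(\xi)$. For $0\ne z\in\Z^n$ this gives $\phi(z)=\phi(B^lz)$, which tends to zero. Hence $\phi(z)=0$.

Let $E$ be the set of $\xi\in\T^n$ such that, for some $l\ge1$,
\[
B^l\xi=0\ne B^{l-1}\xi\qquad\mbox{and}\qquad h(\xi)\,h(B\xi)\cdots h(B^{l-1}\xi)\ne0\quad.
\]
Every lift of such a point to $\R^n$ is mapped by $B^l$ to a nonzero integer vector, so it is a zero of $\phi$. Therefore $E$ lies in the zero set of the nonzero trigonometric polynomial
\[
\sum_{z\in\Z^n}|\phi(\xi+z)|^2=\sum_{z\in\Z^n}\mu(\Lambda\cap(\Lambda+z))\,e(z\cdot\xi)\quad.
\]
In particular $E$ is not Zariski dense.

Next let $\eta\in\T^n$ be a point whose order is a power of $p$. For each class $c\in\Z^n/M\Z^n$ put
\[
A_c=\sum_{d\in R\cap c}e(-d\cdot\eta)\quad.
\]
One of these sums is empty. Another has between $1$ and $p-1$ terms. It is not zero, because the number of terms in a vanishing sum of $p$-power roots of unity is divisible by $p$. The numbers $p\,h(\eta+\gamma)$, $\gamma\in\ker B$, form the finite Fourier transform of $(A_c)$. A nonzero vector with a zero entry is not a multiple of a character. So at least two of these numbers are nonzero.

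The group $\ker B^l$ has order $p^l$. Hence the preceding paragraph applies to the preimages of $0$ and to the preimages of the points of $E$. It shows that $E$ is nonempty, and that every point of $E$ has at least two preimages in $E$.

Apply proposition \ref{thm=cosets} to $E$. Since $E$ is not Zariski dense, $W_0\ne0$. By (\ref{eq=index}), some $G_{t+1}$ is nonzero. As $p$ is prime, $G_{t+1}=\Z^n/M\Z^n$. So every element of $S_{t+1}\cap\ker B$ annihilates $L_{t+1}+M\Z^n=\Z^n$, and $B$ is injective on $Z_{t+1}$. A generic point of $Z_t$ therefore has at most one preimage in $E$. Since $E\cap Z_t$ is Zariski dense in $Z_t$, this is a contradiction. \QED

\section{Some Examples}

We first give a comb whose tiles can be found by inspection.

\begin{exam}
Let $M=2$, $r=2$, $R_1=\{1\}$ and $R_2=\{0,1\}$. The vectors (\ref{eq=y}) are $-3$ and $-1$, so the comb is primitive. Its tiles are
\[
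\Lambda_1=\{0\}\cup\bigcup_{l\ge0}[2^{-2l-1},2^{-2l}]\quad,\qquad\Lambda_2=\tfrac12\Lambda_1\quad.
\]
They have measures $2/3$ and $1/3$, and together they fill $[0,1]$.
\end{exam}

To produce dilations that need many tiles, we use the following observation.

\begin{lem}\label{thm=ideal}
Let $f$ be the characteristic polynomial of a dilation, and let $k\ge1$. Some integer matrix $M$ with characteristic polynomial $f$ has $\gl(M)>k$ if and only if $f\in\mm^{k+1}$ for some maximal ideal $\mm$ of $\Z[x]$.
\end{lem}

\Proof Suppose that $xI-M$ has corank at least $k+1$ modulo $\mm$. Row operations over the local ring at $\mm$ then produce $k+1$ rows with entries in $\mm$. So $f=\det(xI-M)\in\mm^{k+1}$.

Conversely, let $f\in\mm^{k+1}$. The ideal $L=\mm^k/(f)$ has finite index in $\Z[x]/(f)$. So multiplication by $x$ on $L$ is given by an integer matrix with characteristic polynomial $f$. The space $L/\mm L=\mm^k/\mm^{k+1}$ has dimension $k+1$, because the local ring of $\Z[x]$ at $\mm$ is regular of dimension two. \QED

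Together with theorem \ref{thm=main}, this proves the second part of corollary \ref{thm=cor}. The first part follows from the next example and theorem \ref{thm=lower}.

\begin{exam}
Let $m\ge2$ and $k\ge m-1$. Put $N=2^{k+1}-m$ and
\[
h(x)=m+x+x^2+\dots+x^N\quad,\qquad f(x)=h(x^{2^k})\quad.
\]
Then $f$ is the characteristic polynomial of a dilation with $|\det M|=m$ and $\gl(M)>k$.
\end{exam}

\Proof We have $(1-x)h(x)=m-(m-1)x-x^{N+1}$. By the triangle inequality, the only zero of the right side in the closed unit disk is $x=1$. Also $h(1)=2^{k+1}$. So all zeros of $h$, and hence of $f$, lie outside the unit circle.

Let $\mm=(2,x-1)$. Each of the $k+1$ factors of
\[
x^{2^k}-1=(x-1)(x+1)(x^2+1)\cdots(x^{2^{k-1}}+1)
\]
lies in $\mm$. Hence $f\equiv h(1)\equiv0$ modulo $\mm^{k+1}$. Now apply lemma \ref{thm=ideal}. \QED

For instance, $3+x^4+x^8+x^{12}+x^{16}+x^{20}$ is the characteristic polynomial of a dilation with determinant $3$ that has no self-affine tile by $\Z^{20}$.

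Our last example uses Potiopa's polynomial $x^4+x^2+2$. It shows that the existence of a Haar basis for a direct sum is not decided by existence for the summands.

\begin{exam}
Let
\[
P=\begin{pmatrix}1&0&0&-2\\2&0&0&-2\\0&1&0&-2\\0&0&1&-1\end{pmatrix}\quad.
\]
For $P$ and for $P\oplus P$, the least number of tiles in a Haar system is two. For $P\oplus P\oplus P$ it is one.
\end{exam}

\Proof The matrix $P$ represents multiplication by $x$ on the ideal $(2,x-1)$ of $\Z[x]/(x^4+x^2+2)$, in the basis $2,\ x-1,\ x^2-x,\ x^3-x^2$. Its eigenvalues have modulus $2^{1/4}$. The ideal has two generators, and $P-I$ has rank two modulo $2$. So a direct sum of $l$ copies of $P$ has $g=2l$ and $m=2^l$. By theorem \ref{thm=main}, the least number of tiles is $\lceil2l/(2^l-1)\rceil$. \QED

\begin{thebibliography}{GHR}
\bibitem[CCR]{CCR} D. Cerveau, J.-P. Conze, A. Raugi, {\it Ensembles invariants pour un op\'erateur de transfert dans $\R^d$}, Bol. Soc. Brasil. Mat. 27 (1996), 161--186.
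\bibitem[FW]{FW} T. Flaherty, Y. Wang, {\it Haar-type multiwavelet bases and self-affine multi-tiles}, Asian J. Math. 3 (1999), 387--400.
\bibitem[Fo]{Fo} O. Forster, {\it \"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. 84 (1964), 80--87.
\bibitem[GH]{GH} K. Gr\"ochenig, A. Haas, {\it Self-similar lattice tilings}, J. Fourier Anal. Appl. 1 (1994), 131--170.
\bibitem[GHR]{GHR} K. Gr\"ochenig, A. Haas, A. Raugi, {\it Self-affine tilings with several tiles, I}, Appl. Comput. Harmon. Anal. 7 (1999), 211--238.
\bibitem[GM]{GM} K. Gr\"ochenig, W. R. Madych, {\it Multiresolution analysis, Haar bases, and self-similar tilings of $\R^n$}, IEEE Trans. Inform. Theory 38 (1992), 556--568.
\bibitem[HL]{HL} X.-G. He, K.-S. Lau, {\it Characterization of tile digit sets with prime determinants}, Appl. Comput. Harmon. Anal. 16 (2004), 159--173.
\bibitem[Ke]{Ke} R. Kenyon, {\it Self-replicating tilings}, Contemp. Math. 135 (1992), 239--263.
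\bibitem[LW1]{LW1} J. C. Lagarias, Y. Wang, {\it Haar type orthonormal wavelet bases in $\R^2$}, J. Fourier Anal. Appl. 2 (1995), 1--14.
\bibitem[LW2]{LW2} J. C. Lagarias, Y. Wang, {\it Haar bases for $L^2(\R^n)$ and algebraic number theory}, J. Number Theory 57 (1996), 181--197; corrigendum and addendum, 76 (1999), 330--336.
\bibitem[LW3]{LW3} J. C. Lagarias, Y. Wang, {\it Integral self-affine tiles in $\R^n$, I: Standard and nonstandard digit sets}, J. London Math. Soc. 54 (1996), 161--179.
\bibitem[LW4]{LW4} J. C. Lagarias, Y. Wang, {\it Integral self-affine tiles in $\R^n$, II: Lattice tilings}, J. Fourier Anal. Appl. 3 (1997), 83--102.
\bibitem[Li]{Li} J.-L. Li, {\it Digit sets of integral self-affine tiles with prime determinant}, Studia Math. 177 (2006), 183--194.
\bibitem[Ve]{Ve} J. J. P. Veerman, {\it Hausdorff dimension of boundaries of self-affine tiles in $\R^n$}, Stony Brook IMS Preprint 1997/1; Bol. Soc. Mat. Mexicana (3) 4 (1998).
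\end{thebibliography}

\end{document}
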